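\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\e}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Rotational Symmetry of Relative $C$-Numerical Ranges:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their study of relative $C$-numerical ranges, Dirr, Helmke, Kleinsteuber and
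Schulte-Herbr\"uggen proved the following theorem. The orbit of a matrix $A\neq0$
under a compact connected group $K\subset U(N)$ is invariant under all phase
factors if and only if $[\Omega,A]=\lambda A$ for some $\Omega$ in the Lie algebra
of $K$ and some $\lambda\neq0$.

We prove the hard direction in a few lines. Among the elements of $K$ that rotate
$A$ through different angles, two are close together, and the logarithm of their
quotient is the required $\Omega$. No structure theory of Lie groups is used, and
$K$ need not be connected. We also give a short proof of the companion result that
the local $C$-numerical ranges of such a matrix are circular discs.
\end{abstract}

\section{Introduction}

If the available controls of a quantum system generate only a subgroup $K$ of the
unitary group $U(N)$, then an initial operator $A\in\C^{N\times N}$ stays on its
\emph{$K$-orbit}
\[
\cO_K(A):=\{UAU^\dagger \mid U\in K\}.
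\]
The attainable overlaps with a target $C\in\C^{N\times N}$ make up the
\emph{relative $C$-numerical range}
\[
W_K(C,A):=\{\tr(C^\dagger UAU^\dagger)\mid U\in K\},
\]
which Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen \cite{DHKS} introduced
for compact connected $K$. The choice $K=U(N)$ gives the classical $C$-numerical
range. The choice $K=SU_{\rm loc}(2^n):=SU(2)\otimes\dots\otimes SU(2)$ gives the
\emph{local} one, whose applications are described in \cite{SDHG}.

Following \cite{DHKS}, an orbit is called \emph{weakly rotationally symmetric} if
$\e^{\ri\varphi}\cO_K(A)=\cO_K(A)$ for all $\varphi\in\R$. Since
$z\,\cO_K(A)=\cO_K(zA)$, this just means that $zA\in\cO_K(A)$ whenever $|z|=1$.
The main theorem of \cite{DHKS} says that all these rotations can then be carried
out by a single one-parameter subgroup of $K$. The difficulty is that the
hypothesis provides one element of $K$ for each angle, with no relation between
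the elements for different angles.

The aim of this paper is a simpler proof of that theorem. Section~\ref{sec:rel}
opens with a review of earlier arguments. Subsection~\ref{sub:basic} recalls the
little background that is needed, and Subsection~\ref{sub:main} contains the
theorem and its proof. Section~\ref{sec:loc} treats the local $C$-numerical range,
and Section~\ref{sec:concl} compares the proofs. The appendix makes the main
theorem independent of any cited result.

\section{The Relative $C$-Numerical Range}
\label{sec:rel}

From now on, $K$ is a compact subgroup of $U(N)$, not necessarily connected, and
$\|\cdot\|$ is the operator norm.

\subsection*{Rotational Symmetry: A Short Survey}

The case $K=U(N)$ is due to Li and Tsing \cite{LT}. They showed that the unitary
orbit of $A$ is weakly rotationally symmetric exactly when $A$ is unitarily similar
to a block-shift matrix. For the full unitary group of a separable Hilbert space,
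the passage from individual rotations to a one-parameter group was made by Arveson,
Hadwin, Hoover and Kymala \cite{AHHK} for irreducible operators, and by Ghara,
Kumar and Trivedi \cite{GKT} for countable direct sums of these. Such results do
not place the one-parameter group inside a prescribed subgroup $K$.

For general $K$, the proof in \cite{DHKS} starts from an element $U_0\in K$ that
rotates $A$ through an angle outside $2\pi\Q$. It decomposes the closed group
generated by $U_0$ into a torus and a finite group, and splits the torus into
circles. It then selects a circle that still contributes an irrational angle and
finishes with a density argument.

There is also a shorter route, which we regard as folklore. The stabiliser
$L\subset K$ of the line $\C A$ is a Lie group by the closed subgroup theorem, and
$UAU^\dagger=\chi(U)A$ defines a smooth character of $L$. If its differential
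vanished, $\chi$ would be trivial on the identity component. Since $L$ has finitely
many components, $\chi$ could then not map onto the unit circle. An analogous
theorem for complex reductive groups, concerning orbits that are cones, appears in
Schwarz \cite{Sch}.

Both arguments build an auxiliary subgroup that depends on $A$ and then appeal to
its structure as a Lie group. The proof below omits this stage.

\subsection{Basic Facts}
\label{sub:basic}

The Lie algebra of $K$ is
$\fk=\{\Omega\mid \e^{t\Omega}\in K\text{ for all }t\in\R\}$. It consists of
skew-Hermitian matrices and is invariant under conjugation by $K$. A \emph{torus
algebra} is a maximal Abelian subalgebra of $\fk$, and
$\ad_\Omega(A):=[\Omega,A]=\Omega A-A\Omega$. We use the basic local property of
the exponential map \cite[Ch.~I, \S3]{BtD}:
\begin{equation}
\text{for each $r>0$, the set $\{\e^{\Omega}\mid\Omega\in\fk,\ \|\Omega\|<r\}$
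is a neighbourhood of $I$ in $K$.}
\tag{E}\label{E}
\end{equation}
This is the inverse function theorem for $\exp\colon\fk\to K$. It is only a
convenience here, as Lemma~\ref{lem:direct} shows.

We also need one calculation. If $\Omega$ is skew-Hermitian, choose an orthonormal
basis in which $\Omega=\ri\diag(\omega_1,\dots,\omega_N)$, and write $A=(a_{kl})$
in this basis. Then $|\omega_k|\le\|\Omega\|$ and
\begin{equation}\label{entries}
[\Omega,A]_{kl}=\ri(\omega_k-\omega_l)\,a_{kl},
\qquad
\big(\e^{t\Omega}A\e^{-t\Omega}\big)_{kl}=\e^{\ri(\omega_k-\omega_l)t}\,a_{kl}.
\end{equation}

\subsection{A Short Proof of the Symmetry Theorem}
\label{sub:main}

One would like to pick an element of $K$ that rotates $A$ and take its logarithm.
The following example, which is not needed for the proof, shows that this can fail
even when the angle is irrational.

\begin{example}\label{ex}
Let $K=SU(3)$ and
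\[
A=\begin{bmatrix}0&0&0\\1&0&0\\0&1&0\end{bmatrix},
\qquad
U_0=\e^{2\pi\ri/3}\diag(\e^{-\ri},1,\e^{\ri}).
\]
Then $U_0AU_0^\dagger=\e^{\ri}A$, and $1\notin2\pi\Q$. The matrix $U_0$ has
logarithms in $\mathfrak{su}(3)$, such as
$\ri\diag(\frac{2\pi}3-1,-\frac{4\pi}3,\frac{2\pi}3+1)$. Each of them is diagonal,
say $\Omega_0=\ri\diag(\omega_1,\omega_2,\omega_3)$, because $U_0$ has distinct
eigenvalues. If $A$ were an eigenvector of $\ad_{\Omega_0}$, we would have
$\omega_2-\omega_1=\omega_3-\omega_2$. Together with $\tr\Omega_0=0$ this gives
$\omega_2=0$, whereas $\e^{\ri\omega_2}=\e^{2\pi\ri/3}$.

Thus $\e^{t\Omega_0}A\e^{-t\Omega_0}=\e^{\ri t}A$ holds for all integers $t$ but
not for all real $t$. This disproves Conjecture~1 in the arXiv version of
\cite{DHKS}.
\end{example}

The remedy is to choose a rotating element \emph{close to the identity}. Its angle
may be any non-zero number.

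\begin{theorem}[{\cite[Subsection~2.2]{DHKS}} for connected $K$]\label{thm:main}
Let $K\subset U(N)$ be a compact group, $\fk$ its Lie algebra and $\ft\subset\fk$
a torus algebra. For $A\in\C^{N\times N}$, $A\ne0$, weak rotational symmetry of
$\cO_K(A)$ is equivalent to each of the following conditions.
\begin{enumerate}
\item[\rm(a)] $\ad_\Omega(A)=\lambda A$ for some $\Omega\in\fk$ and some
$\lambda\neq0$.
\item[\rm(b)] $\ad_\Delta(UAU^\dagger)=\lambda\,UAU^\dagger$ for some $U\in K$,
some $\Delta\in\ft$ and some $\lambda\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
``Symmetry $\Longrightarrow$ (a)'': Choose distinct unimodular numbers
$z_1,z_2,\dots$ and elements $U_j\in K$ with $U_jAU_j^\dagger=z_jA$. By compactness
we may pass to a convergent subsequence, so that $U_j^\dagger U_{j+1}\to I$. For
some $j$, therefore, \eqref{E} gives $U_j^\dagger U_{j+1}=\e^{\Omega}$ with
$\Omega\in\fk$ and $\|\Omega\|<\pi/2$. Write $z_{j+1}/z_j=\e^{\ri\varphi}$ with
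$0<|\varphi|\le\pi$. Then
\[
\e^{\Omega}A\e^{-\Omega}=\e^{\ri\varphi}A .
\]
By \eqref{entries}, the number $\omega_k-\omega_l-\varphi$ lies in $2\pi\Z$
whenever $a_{kl}\ne0$. Its modulus is less than $2\pi$, so it is zero. Hence
$[\Omega,A]=\ri\varphi A$.

\medskip\noindent
``(a) $\Longrightarrow$ symmetry'': By \eqref{entries},
$\lambda=\ri(\omega_k-\omega_l)$ whenever $a_{kl}\neq0$. So $\lambda$ is purely
imaginary and $\e^{t\Omega}A\e^{-t\Omega}=\e^{\lambda t}A$. As $\lambda\neq0$, the
factor $\e^{\lambda t}$, $t\in\R$, runs through the whole unit circle.

\medskip\noindent
``(a) $\Longleftrightarrow$ (b)'': For $U\in K$ and $\Delta=U\Omega U^\dagger$, the
two equations are conjugate to each other. It remains to note, as in \cite{DHKS},
that every $\Omega\in\fk$ is $K$-conjugate to an element of $\ft$. This classical
fact is proved in Lemma~\ref{lem:hunt}.
\end{proof}

\begin{remark}\label{rem:finite}
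Dividing two nearby group elements is the pigeonhole device familiar from
Dirichlet's approximation theorem, and it needs only finitely many angles. Choose
$\delta>0$ such that every $U\in K$ with $\|U-I\|<\delta$ lies in the set \eqref{E}
for $r=\pi/2$, and cover $K$ by $m$ sets of diameter less than $\delta$. If
$zA\in\cO_K(A)$ for $m+1$ distinct values of $z$, then two of the corresponding
elements of $K$ lie in the same set, and the proof applies to their quotient. So an
orbit is invariant either under all phase factors or under at most $m$ of them,
where $m$ depends only on $K$.
\end{remark}

The translation into numerical ranges follows \cite{LT,DHKS}.

\begin{corollary}\label{cor}
Let $A\neq0$. Then $W_K(C,A)$ is invariant under all rotations about the origin,
for every $C$, if and only if {\rm(a)} holds.
\end{corollary}

\begin{proof}
Symmetry of the orbit clearly passes to each $W_K(C,A)$. Conversely, let $|z|=1$.
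Symmetry of $W_K(A,A)$ gives $U\in K$ with
$\tr(A^\dagger UAU^\dagger)=z\tr(A^\dagger A)$. The squared Frobenius norm of
$UAU^\dagger-zA$ is then
\[
2\tr(A^\dagger A)-2\operatorname{Re}\big(\bar z\tr(A^\dagger UAU^\dagger)\big)=0,
\]
so $zA\in\cO_K(A)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The Local $C$-Numerical Range}
\label{sec:loc}

A rotationally symmetric relative $C$-numerical range can have a hole. For
$K=SU_{\rm loc}(2^n)$, it is shown in \cite[Section~3]{DHKS} that there is no hole
if the symmetry holds for all $C$. The proof there makes the generator rational and
constructs an explicit homotopy. Both steps can be replaced by one integration,
which uses only that $\fk$ is spanned by commutators. This holds for
$SU_{\rm loc}(2^n)$, whose Lie algebra is a direct sum of copies of
$\mathfrak{su}(2)$.

\begin{theorem}\label{thm:disc}
Let $K\subset U(N)$ be a compact connected group with $[\fk,\fk]=\fk$. Then
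$W_K(C,A)$ is rotationally symmetric for all $C$ if and only if, for all $C$, it is
a closed disc of radius $\ge0$ centred at the origin.
\end{theorem}

\begin{proof}
Only ``$\Longrightarrow$'' needs proof, and we may assume $A\ne0$. The set
$W_K(C,A)$ is compact, connected and rotationally symmetric, so it suffices to show
that it contains $0$. Suppose that $f(U):=\tr(C^\dagger UAU^\dagger)$ has no zero
on $K$.

For $X\in\fk$ and a smooth function $g$ on $K$, put
$D_Xg(U):=\frac{d}{dt}g(U\e^{tX})\big|_{t=0}$. Invariance of the normalised Haar
measure gives $\int_KD_Xg=0$. From $D_{[X,Y]}=D_XD_Y-D_YD_X$ and the quotient rule
we get
\[
\frac{D_{[X,Y]}f}{f}=D_X\Big(\frac{D_Yf}{f}\Big)-D_Y\Big(\frac{D_Xf}{f}\Big).
\]
Hence $\int_K (D_\Omega f)/f=0$ for every $\Omega\in[\fk,\fk]=\fk$. But
Corollary~\ref{cor} provides $\Omega\in\fk$ with $[\Omega,A]=\lambda A$ and
$\lambda\neq0$. For this $\Omega$ we have $D_\Omega f=\lambda f$, so the integral
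equals $\lambda$, a contradiction.
\end{proof}

\begin{remark}
The integration is the classical averaging argument behind $H^1(K;\R)=0$,
cf.~\cite{CE}, applied to the form $df/f$. For the same class of groups, Luan and
Tam \cite{LuT} prove that scalar linear images of an orbit are star-shaped under a
different hypothesis: the non-fixed part of the vector lies in a single eigenspace
of the Casimir operator.
\end{remark}

\section{Conclusions}
\label{sec:concl}

The hard direction of Theorem~\ref{thm:main} comes down to two observations. A
sequence in $K$ has two terms close together, and a multiple of $2\pi$ of modulus
less than $2\pi$ is zero.

Compared with \cite{DHKS}, this removes the irrational angles, the structure
theorem for compact Abelian Lie groups, the splitting of a torus into circles and
the density argument. Compared with the stabiliser argument, it removes the
auxiliary group $L$, and with it the Lie structure of $L$, its component group and
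the differential of its character. That argument needs \eqref{E} for $L$, which
varies with $A$. Ours uses \eqref{E} only for the given group $K$, where it is
often evident: for $U(N)$ it follows from the spectral theorem. The proof also
gives slightly more, since $K$ may be disconnected and a bounded number of
rotations already forces full symmetry.

\appendix
\section{Two Auxiliary Lemmas}

The proof of Theorem~\ref{thm:main} referred to two textbook facts: conjugacy into
a torus algebra, and property \eqref{E}. Here we prove the first and show how to
do without the second. The proof of the first lemma is Hunt's \cite{Hunt}, written
for matrices.

\begin{lemma}\label{lem:hunt}
Let $\ft\subset\fk$ be a torus algebra and let $\Omega\in\fk$. Then
$U\Omega U^\dagger\in\ft$ for some $U\in K$.
\end{lemma}

\begin{proof}
Work in an orthonormal basis that diagonalises all elements of $\ft$. Consider
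those of the finitely many linear maps $T\mapsto T_{kk}-T_{ll}$ that do not vanish
identically on $\ft$, and choose $D\in\ft$ outside their kernels. By
\eqref{entries}, a matrix that commutes with $D$ commutes with all of $\ft$.

Let $U\in K$ maximise the real-valued function $\tr(DU\Omega U^\dagger)$, and put
$\Delta:=U\Omega U^\dagger\in\fk$. Differentiating along $\e^{tX}U$ gives
\[
0=\tr(D[X,\Delta])=\tr(X[\Delta,D])\qquad\text{for all }X\in\fk.
\]
For $X=[\Delta,D]$ this reads $\tr(X^\dagger X)=0$. Thus $\Delta$ commutes with
$D$, and hence with $\ft$. Maximality of $\ft$ now gives $\Delta\in\ft$.
\end{proof}

The second lemma is the hard direction of Theorem~\ref{thm:main} once more, proved
from compactness and the definition of $\fk$ alone. It does not even use that $K$
is a manifold. The rescaling step is borrowed from von Neumann's proof that closed
matrix groups are Lie groups \cite{vN}.

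\begin{lemma}\label{lem:direct}
Let $A\neq0$ have a weakly rotationally symmetric $K$-orbit. Then there are a
matrix $\Omega$ and a number $\lambda\ne0$ such that $[\Omega,A]=\lambda A$ and
$\e^{t\Omega}\in K$ for all $t\in\R$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $z_j:=\e^{\ri/j}$, and let $U_j$ be a point nearest to $I$ in the
non-empty compact set $S_j:=\{U\in K\mid UAU^\dagger=z_jA\}$. Since $I\notin S_j$,
we can write $U_j=I+\varepsilon_jX_j$ with $\varepsilon_j>0$ and $\|X_j\|=1$. Pass
to a subsequence along which $U_j\to V\in K$ and $X_j\to\Omega$. Then $V$ commutes
with $A$, so $U_jV^\dagger\in S_j$ and
$\varepsilon_j\le\|U_jV^\dagger-I\|\to0$. Consequently
\begin{equation}\label{small}
\|U_j-\e^{\varepsilon_j\Omega}\|=o(\varepsilon_j).
\end{equation}

Unitarity of $U_j$ gives $X_j+X_j^\dagger=-\varepsilon_jX_j^\dagger X_j$, so
$\Omega$ is skew-Hermitian. Unitary matrices satisfy
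$\|P^m-Q^m\|\le|m|\,\|P-Q\|$ for $m\in\Z$. Hence \eqref{small} yields
$U_j^{\lfloor t/\varepsilon_j\rfloor}\to\e^{t\Omega}$, and so $\e^{t\Omega}\in K$
for all $t\in\R$.

From $U_jA=z_jAU_j$ we get $[X_j,A]\,U_j^\dagger=\varepsilon_j^{-1}(z_j-1)A$. The
line $\C A$ is closed, so $[\Omega,A]=\lambda A$ for some $\lambda\in\C$. If
$\lambda$ were zero, $U_j\e^{-\varepsilon_j\Omega}$ would belong to $S_j$. By
\eqref{small} its distance from $I$ is $o(\varepsilon_j)$, which contradicts the
choice of $U_j$ for large $j$.
\end{proof}

\end{document}
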